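\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\let\epsilon\varepsilon
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Lower bounds for the Stanley depth]{Lower bounds for the Stanley depth of square free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I\neq0$ be a square free monomial ideal of a polynomial algebra in $n$ variables over a field. If $I$ is generated in degrees $\leq2$, for instance if it is the edge ideal of a graph, then $\sdepth I>n/16$. The order $n$ is optimal. With no condition on the degrees we have $\sdepth I\geq\lceil2\sqrt{n+2}\,\rceil-3$, and this bound is attained for every $n$. It follows that Stanley's Conjecture holds for all edge ideals up to a factor $16$, and that it holds exactly when the graph has a maximal independent set with at most $n/16$ vertices.

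\vskip 0.4 true cm
\noindent
{\it Key words}: Monomial ideals, edge ideals, Stanley depth, depth.\\
{\it 2020 Mathematics Subject Classification}: Primary 13C15, Secondary 13F55, 05E40, 06A07.
\end{abstract}

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial algebra over a field $K$ and let $J\subsetneq I$ be square free monomial ideals. The Stanley depth of $I/J$ is the largest $s$ such that the square free monomials of $I\setminus J$ can be split into intervals which all end in degree $\geq s$. Stanley's Conjecture \cite{S} predicted that $\sdepth_SI/J\geq\depth_SI/J$. For $I$ generated in degrees $\geq d$, Popescu \cite[Theorems 4.1, 4.3]{P} used Hall's marriage theorem to decide whether some $s>d$ can be reached, and he proved the conjecture when it cannot. The conjecture was later disproved in \cite{DGKM}. The question behind it remains: which lower bounds does the Stanley depth always satisfy? A matching controls two consecutive degrees, and for this question all degrees must be controlled together.

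We study the case $J=0$. The best bound known to us which depends only on $n$ is that of Fl{\o}ystad and Herzog \cite{FH}, and it is about $\sqrt{2n}$. Other bounds, such as those of \cite{O}, \cite{KS}, \cite{SF}, depend on the number of generators or on finer invariants. As far as we know, no bound of higher order than $\sqrt n$ was available even for the class of all edge ideals. Our Theorem \ref{main} says that
$$\sdepth_SI>n/16\qquad\text{if $I$ is generated in degrees $\leq2$.}$$
The complete graph shows that only the constant can be improved (Remark \ref{tight}). Thus Stanley's inequality is true up to a constant factor for every edge ideal. For graphs with a maximal independent set of at most $n/16$ vertices we obtain the inequality itself, together with the inequality $\sdepth_SI\geq\sdepth_SS/I$ conjectured by Herzog \cite{H} (Corollary \ref{conj}).

For arbitrary degrees we find the exact answer. By Theorem \ref{least} and Corollary \ref{root},
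$$\min_I\ \sdepth_SI=\lceil2\sqrt{n+2}\,\rceil-3,$$
where $I$ runs over all nonzero proper square free monomial ideals of $S$. More generally, for each $d$ the minimum over the ideals generated in degrees $\geq d$ is reached by a square free Veronese ideal. This closes the gap between the lower bound of \cite{FH} and the upper bounds of \cite{C}, \cite{KSSY}. Corollary \ref{factor} gives the version for factors $I/J$.

The proof of Theorem \ref{main} replaces matchings by equilibria of a zero-sum game. In Section 1 we show that a skew-symmetric matrix defines partitions of the Boolean lattice into intervals. In Section 2 we adapt the matrix to the graph and choose its entries at random. Section 3 contains the consequences. Section 4, on the exact minimum, needs from the earlier sections only the notation and Lemma \ref{count}.

We do not prove Stanley's Conjecture for all edge ideals, we do not find the best constant in Theorem \ref{main}, and we obtain no linear bound for ideals generated in degree three (see Remark \ref{three}).

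\section{Partitions into intervals}

We identify a square free monomial with its support, a subset of $[n]=\{1,\ldots,n\}$. Let $P_{I\setminus J}$ be the family of square free monomials of $I\setminus J$, and write $P_I$ when $J=0$. An interval is a family $[X,Y]=\{Z:X\subset Z\subset Y\}$, with {\em bottom} $X$ and {\em top} $Y$. By \cite{HVZ}, we have $\sdepth_SI/J\geq s$ if and only if $P_{I\setminus J}$ is a disjoint union of intervals whose tops have at least $s$ elements. We use this as the definition.

Let $I_{n,j}$ be the square free Veronese ideal, generated by all square free monomials of degree $j$. The following upper bound is known (see \cite{C}, \cite{KSSY}).

\begin{Lemma}\label{count}
$\sdepth_SI_{n,j}\leq j+\lfloor(n-j)/(j+1)\rfloor$ for $1\leq j\leq n$.
\end{Lemma}

\begin{proof}
Take a partition whose tops have at least $s$ elements. Each $j$-set is the bottom of an interval, and this interval contains at least $s-j$ sets of size $j+1$. Hence $(s-j)\binom nj\leq\binom n{j+1}$.
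\end{proof}

For $j=1$ the bound is reached.

\begin{Theorem}[\cite{BHKTY}]\label{max}
The nonempty subsets of $[n]$ can be partitioned into intervals whose tops have at least $n/2$ elements.
\end{Theorem}

In the rest of this section $A=(a_{uv})$ is a real skew-symmetric $n\times n$ matrix and $\epsilon>0$. We write $A_X$ for the principal submatrix on $X\subset[n]$. Inequalities between vectors are understood coordinatewise.

\begin{Lemma}\label{lcp}
Let $Q\subset X\subset[n]$. There is a unique vector $p=p(X,Q)\in\RR^n$ such that $p\geq0$, $\supp p\subset X$, and $q=Ap+\epsilon p$ satisfies
$$p_vq_v=1\ \text{ for }v\in Q,\qquad q_v\geq0,\ \ p_vq_v=0\ \text{ for }v\in X\setminus Q.$$
It depends only on $A_X$ and $\epsilon$, continuously, and $\epsilon\|p\|^2=|Q|$.
\end{Lemma}

\begin{proof}
We work in $\RR^X$ with the operator $M=A_X+\epsilon\cdot\mathrm{Id}$. Since $p\cdot Mp=\epsilon\|p\|^2$, we have
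$$\|p-\gamma Mp\|^2\leq(1-2\gamma\epsilon+\gamma^2\|M\|^2)\|p\|^2.$$
So $p\mapsto p-\gamma Mp$ is a contraction for small $\gamma>0$.

Let $\varphi:\RR^X\to\RR^X$ act by $t\mapsto\max(t,0)$ on the coordinates outside $Q$, and by $t\mapsto(t+\sqrt{t^2+4\gamma})/2$ on the coordinates in $Q$. The last number is the positive solution $\tau$ of $\tau-t=\gamma/\tau$. Both functions are $1$-Lipschitz, so $p\mapsto\varphi(p-\gamma Mp)$ is a contraction. Its fixed points are exactly the vectors described in the statement. Banach's fixed point theorem gives existence, uniqueness and continuity. Finally, $\epsilon\|p\|^2=p\cdot q=|Q|$.
\end{proof}

\begin{Proposition}\label{cubes}
Fix $R\subset[n]$ and set $p^X=p(X,X\setminus R)$ for $X\subset[n]$. Given $X$, let
$$Z=\supp p^X,\qquad H=\{v\in R\setminus Z:(Ap^X)_v\geq0\}.$$
Then $Z\setminus R=X\setminus R$, and $\{Y\subset[n]:p^Y=p^X\}=[Z,Z\cup H]$.
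\end{Proposition}

\begin{proof}
Suppose that $p^Y=p^X$. By Lemma \ref{lcp} we have $Y\setminus R\subset Z\subset Y$, so $Y\setminus R=Z\setminus R$. For $v\in Y\setminus Z$ we have $v\in R$ and $(Ap^Y)_v=q_v\geq0$, that is $v\in H$. Thus $Y\in[Z,Z\cup H]$. In particular this applies to $Y=X$.

Conversely, let $Y\in[Z,Z\cup H]$. Then $Y\setminus R=X\setminus R$, and $p^X$ satisfies the conditions which define $p^Y$. By uniqueness $p^Y=p^X$.
\end{proof}

\begin{Remark}
For $Q=\emptyset$, Lemma \ref{lcp} concerns a positive definite linear complementarity problem, and the equations on $Q$ are those used in interior point methods (see \cite{CPS}). That the uniqueness of an optimum splits the Boolean lattice into intervals is known from the theory of violator spaces \cite{BG}. Our use of skew-symmetric matrices was suggested by the unique equilibrium of a tournament game \cite{FR}.
\end{Remark}

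Call $b\in\RR^n$ {\em stable on $X$} if $b\geq0$, $\supp b\subset X$ and $(Ab)_v\geq0$ for all $v\in X$. We need the following classical result.

\begin{Theorem}[Tucker \cite{T}]\label{tucker}
For every $X\subset[n]$ there is a vector $b$, stable on $X$, such that $b_v+(Ab)_v>0$ for all $v\in X$.
\end{Theorem}

Let $b$ be as in this theorem and let $b'$ be any vector stable on $X$. The numbers $b'\cdot Ab$ and $b\cdot Ab'$ are nonnegative and their sum is zero, so both vanish. It follows that $\supp b'\subset\supp b$. Hence $B(X):=\supp b$ depends only on $X$ and $A$. Taking $b'=b$ we get
\begin{equation}\label{strict}
(Ab)_v=0\ \text{ for }v\in B(X),\qquad(Ab)_v>0\ \text{ for }v\in X\setminus B(X).
\end{equation}

\section{Main result}

Let $I\neq0$ be generated by the variables $x_v$, $v\in L$, and by the products $x_ux_v$, where $\{u,v\}$ runs over the edges of a graph $G$ on $[n]$. Let $N(u)$ be the set of neighbours of $u$, and $G[X]$ the subgraph induced on $X$. From now on we suppose that $a_{uv}=0$ unless $\{u,v\}$ is an edge. We call $A$ {\em generic} if the numbers $a_{uv}$, for the edges $\{u,v\}$ with $u<v$, are algebraically independent over $\mathbb Q$.

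Define the set of {\em witnesses} of $X\subset[n]$ by
$$W(X)=\{u\in X:\ u\in L\ \text{ or }\ N(u)\cap B(X)\neq\emptyset\}.$$
We will sort the sets $X\in P_I$ by applying Theorem \ref{max} to $W(X)$. For this to give large intervals, it must be possible to add many vertices to $X$ without turning old vertices into witnesses. The example below shows how the matrix achieves this.

\begin{Example}\label{path}
Let $I=(x_1x_2,x_2x_3)$, $a_{21}=2$ and $a_{23}=-1$. Then $Ab=(-2b_2,\ 2b_1-b_3,\ b_2)$, and we find
$$B(\{1,2\})=\{1\},\qquad B(\{2,3\})=\{2\},\qquad B(\{1,2,3\})=\{1,3\}.$$
So the edge $\{1,2\}$ has the witness $2$, and the edge $\{2,3\}$ has the witness $3$. But $W(\{1,2,3\})=\{2\}$, and $3$ is no longer a witness.

Take $R=\{2\}$ and $X=\{1,3\}$ in Proposition \ref{cubes}. Then $p^X=\epsilon^{-1/2}(1,0,1)$ and $(Ap^X)_2>0$. We get the interval $[\{1,3\},\{1,2,3\}]$, on which $W(\cdot)\setminus R$ is constant. Note that the single inequality $(Ap^X)_2\geq0$ takes care of all the edges at the vertex $2$. For random weights such an inequality holds with probability at least $1/2$, however many edges there are.
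\end{Example}

\begin{Lemma}\label{wit}
$W(X)\neq\emptyset$ if and only if $X\in P_I$.
\end{Lemma}

\begin{proof}
Since $B(X)\subset X$, a witness either lies in $L$ or lies on an edge of $G[X]$. This proves one implication. Conversely, the elements of $X\cap L$ are witnesses, so suppose that $X$ contains an edge $\{u,v\}$. If $u\in B(X)$ then $v\in W(X)$. Otherwise $(Ab)_u>0$ by \eqref{strict}. Then $u$ has a neighbour in $\supp b=B(X)$, and $u\in W(X)$.
\end{proof}

\begin{Lemma}\label{kernel}
Suppose that $A$ is generic, and let $b$ be given by Theorem \ref{tucker} for $X$. If $C$ is the vertex set of a connected component of $G[B(X)]$, then $\Ker A_C$ is spanned by the restriction $b_C$.
\end{Lemma}

\begin{proof}
By \eqref{strict} we have $A_Cb_C=0$, and no entry of $b_C$ is zero. So each column of $A_C$ is a linear combination of the other columns, and by skew-symmetry the same holds for the rows. Hence $A_{C\setminus\{v\}}$ and $A_C$ have the same rank for every $v\in C$.

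As $A$ is generic, the rank of any $A_Y$ is twice the size of a maximum matching of $G[Y]$ (the rank formula for the Tutte matrix, see \cite[Section 8.2]{LP}). Thus removing any one vertex from $G[C]$ does not decrease the size of a maximum matching. Gallai's Lemma \cite[Theorem 3.1.13]{LP} says that a connected graph with this property has a matching which misses exactly one vertex. Therefore $A_C$ has rank $|C|-1$.
\end{proof}

The next lemma is the key step. It says that the witnesses lying in $Q$ can be read off from $p(X,Q)$, although this vector may vanish on most of $X$.

\begin{Lemma}\label{read}
Suppose that $A$ is generic. For all sufficiently small $\epsilon>0$ the following holds. Whenever $u\in Q\subset X\subset[n]$ and $p=p(X,Q)$, we have
\begin{equation}\label{test}
N(u)\cap B(X)\neq\emptyset\quad\Longleftrightarrow\quad\sum_{v\in N(u)}p_v>1.
\end{equation}
\end{Lemma}

\begin{proof}
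There are finitely many triples $(u,Q,X)$, so we may fix one and let $\epsilon\to0$. Set $B=B(X)$ and $q=Ap+\epsilon p$, and take $b$ from Theorem \ref{tucker}. By skew-symmetry and Lemma \ref{lcp},
$$\sum_{v\in X}b_vq_v+\sum_{v\in X}p_v(Ab)_v=\epsilon\,b\cdot p\leq\|b\|\sqrt{n\epsilon}.$$
Every term on the left is nonnegative. Using \eqref{strict} we obtain
\begin{equation}\label{small}
q_v=O(\sqrt\epsilon)\ \text{ for }v\in B,\qquad p_v=O(\sqrt\epsilon)\ \text{ for }v\notin B.
\end{equation}
Moreover $\epsilon p_v=O(\sqrt\epsilon)$ for all $v$. If $u$ has no neighbour in $B$, then the sum in \eqref{test} tends to $0$ by \eqref{small}. Suppose now that $u$ has a neighbour in $B$. We show that the sum tends to infinity.

{\bf Case $u\notin B$.} Then $p_u\to0$, so $q_u=1/p_u\to\infty$. Since $q_u=\sum_{v\in N(u)}a_{uv}p_v+\epsilon p_u$, the claim follows.

{\bf Case $u\in B$.} Then $q_u\to0$, so $p_u=1/q_u\to\infty$. Let $C$ be the component of $G[B]$ which contains $u$. For $v\in C$ we have, by \eqref{small},
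$$(A_Cp_C)_v=q_v-\epsilon p_v-\sum_{w\notin B}a_{vw}p_w=O(\sqrt\epsilon).$$
By Lemma \ref{kernel} it follows that $p_C=\tau b_C+O(\sqrt\epsilon)$ for some real $\tau=\tau(\epsilon)$. The coordinate $u$ shows that $\tau\to\infty$. Hence $p_v\to\infty$ for every $v\in C$, and $C$ contains a neighbour of $u$.
\end{proof}

Fix a partition as in Theorem \ref{max}. Let $\mathcal T$ be the set of its bottoms, and write its intervals as $[T,T\cup R_T]$ with $T\in\mathcal T$ and $T\cap R_T=\emptyset$. Set $m=\lfloor n/16\rfloor$.

\begin{Lemma}\label{random}
One can choose $A$ and $\epsilon$ such that
\begin{enumerate}
\item the equivalence \eqref{test} holds for all $u\in Q\subset X\subset[n]$;
\item whenever $T\in\mathcal T$, $T\subset Z\subset D\subset[n]$ and $|D|=m$, there exists $v\in R_T\setminus D$ with $\bigl(A\,p(Z,Z\setminus R_T)\bigr)_v\geq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
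For the edges $\{u,v\}$ with $u<v$, choose the numbers $a_{uv}$ independently and uniformly in $[-1,1]$. Then $A$ is generic with probability one. By Lemma \ref{read}, the probability of (1) tends to $1$ as $\epsilon\to0$. It is therefore enough to bound the probability that (2) fails by a number $\theta<1$ which does not depend on $\epsilon$.

Fix $\epsilon$ and a triple $(T,Z,D)$. The vector $p=p(Z,Z\setminus R_T)$ is determined by $A_Z$ and is supported in $Z$. Condition on $A_Z$. The random variables
$$(Ap)_v=\sum_{w\in Z}a_{vw}p_w,\qquad v\in R_T\setminus D,$$
involve pairwise disjoint sets of weights, none of which occurs in $A_Z$. So they are independent and symmetric, and each is negative with probability at most $1/2$. As $T\subset D$, their number is $|(T\cup R_T)\setminus D|\geq n/2-m$. Thus (2) fails for this triple with probability at most $2^{m-n/2}$.

There are at most $\binom nm3^m$ triples, and $\binom nm15^{-m}\leq(1+1/15)^n$. Hence (2) fails with probability at most
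$$\binom nm6^m\,2^{-n/2}\leq90^m\Bigl(\frac{16}{15}\Bigr)^n2^{-n/2}\leq\Bigl(\frac{90\,(16/15)^{16}}{256}\Bigr)^{n/16}=:\theta.$$
Since $(16/15)^{16}<2.81$ and $90\cdot2.81<256$, we have $\theta<1$.
\end{proof}

\begin{Theorem}\label{main}
If $I\neq0$ is generated by square free monomials of degrees one and two, then $\sdepth_SI>n/16$.
\end{Theorem}

\begin{proof}
Choose $A$ and $\epsilon$ as in Lemma \ref{random}. For $T\in\mathcal T$ let
$$\mathcal X_T=\{X\subset[n]:W(X)\in[T,T\cup R_T]\}=\{X\subset[n]:W(X)\setminus R_T=T\}.$$
By Lemma \ref{wit}, the families $\mathcal X_T$ form a partition of $P_I$.

Fix $T$ and apply Proposition \ref{cubes} with $R=R_T$. By Lemma \ref{random}(1),
$$W(X)\setminus R=\Bigl\{u\in X\setminus R:\ u\in L\ \text{ or }\sum_{v\in N(u)}p^X_v>1\Bigr\}.$$
The right side depends only on $p^X$, because $X\setminus R=\supp p^X\setminus R$. Hence $\mathcal X_T$ is a disjoint union of intervals of the form given in Proposition \ref{cubes}.

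Let $[Z,Z\cup H]$ be one of them. We have $T\subset W(Z)\subset Z$ and $H=\{v\in R\setminus Z:(Ap^Z)_v\geq0\}$. Suppose that $|Z\cup H|\leq m$, and choose $D\supset Z\cup H$ with $|D|=m$. Then Lemma \ref{random}(2) gives an element of $H$ outside $D$, a contradiction. So all the tops have at least $m+1>n/16$ elements.
\end{proof}

\section{Consequences of Theorem \ref{main}}

Let $I(G)\subset S$ be the edge ideal of a graph $G$ on $[n]$ with at least one edge. Since the depth is at most $n$, Theorem \ref{main} gives at once the following form of Stanley's inequality.

\begin{Corollary}
$\depth_SI(G)<16\,\sdepth_SI(G)$ for every graph $G$, over every field.
\end{Corollary}

\begin{Corollary}\label{conj}
Suppose that $G$ has a maximal independent set with at most $n/16$ vertices. Then
$$\sdepth_SI(G)\geq\depth_SI(G)\quad\text{and}\quad\sdepth_SI(G)>\sdepth_SS/I(G).$$
\end{Corollary}

\begin{proof}
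Let $D$ be such a set. Theorem \ref{main} gives $\sdepth_SI(G)\geq|D|+1$. The ideal $(x_v:v\notin D)$ is a minimal prime of $I(G)$ of dimension $|D|$. So $\depth_SS/I(G)\leq|D|$ by \cite[Proposition 1.2.13]{BH}, that is $\depth_SI(G)\leq|D|+1$. Also $D$ is maximal in $P_{S\setminus I(G)}$, so it is a top in every partition. Hence $\sdepth_SS/I(G)\leq|D|$.
\end{proof}

\begin{Example}
Suppose that $G$ has no induced star with $r\geq2$ leaves and that all its degrees are at least $15(r-1)$. Counting the edges which leave an independent set $D$, we get $15(r-1)|D|\leq(r-1)(n-|D|)$, so $|D|\leq n/16$. Thus both inequalities of Corollary \ref{conj} hold for $G$. This covers all claw-free graphs, and in particular all line graphs, of minimum degree at least $30$.
\end{Example}

\begin{Remark}\label{tight}
The edge ideal of the complete graph is $I_{n,2}$, and $\sdepth_SI_{n,2}\leq(n+4)/3$ by Lemma \ref{count}. So the least Stanley depth of an edge ideal in $n\geq2$ variables lies between $n/16$ and $(n+4)/3$.
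\end{Remark}

Theorem \ref{main} also gives some information in higher degrees.

\begin{Corollary}
Let $I\neq0$ be a square free monomial ideal and $\emptyset\neq Y\subset[n]$. If each minimal generator of $I$ involves at most two of the variables $x_v$, $v\in Y$, then $\sdepth_SI>|Y|/16$.
\end{Corollary}

\begin{proof}
Let $C\subset[n]\setminus Y$. The family $\{X\subset Y:C\cup X\in P_I\}$ is empty, or equals $[\emptyset,Y]$, or is the poset of an ideal of $K[x_v:v\in Y]$ to which Theorem \ref{main} applies. Partition each of these families and add $C$ to all its sets.
\end{proof}

\begin{Remark}\label{three}
Our proof uses the degree two in an essential way. If an edge contains a vertex which is added to $X$ and a vertex which was already there, then it contains nothing else. For a generator of degree three, two added vertices may together turn an old vertex into a witness, and one inequality for each added vertex does not prevent this. We do not know whether $\sdepth_SI\geq c_dn$, for some $c_d>0$, when $I$ is generated in degrees $\leq d$ and $d\geq3$.
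\end{Remark}

\section{The least Stanley depth}

For $1\leq d\leq n$ set
$$\sigma(n,d)=\min_{d\leq j\leq n}\Bigl(j+\Bigl\lfloor\frac{n-j}{j+1}\Bigr\rfloor\Bigr).$$
An integer $s$ satisfies $s\leq\sigma(n,d)$ if and only if
\begin{equation}\label{cond}
s\leq n\quad\text{and}\quad j(s-j)\leq n-s\ \text{ for all $j$ with }d\leq j<s.
\end{equation}
In particular $\sigma(n,d)$ is nondecreasing in $n$.

Fix $s$ satisfying \eqref{cond} and set $c=n-s$. To every $X\subset[n]$ with $d\leq|X|<s$ we attach an interval with bottom $X$ and a top of size $s$. The construction is a version of the cycle lemma. Similar intervals, chosen degree by degree, were used for Veronese ideals in \cite{KSSY} and \cite{GLS}. The point here is to find one system of intervals which works for all ideals.

For $d\leq j<s$ and $r\in\ZZ$ define the weight
$$w_j(r)=\lfloor rc/j\rfloor-\lfloor(r-1)c/j\rfloor.$$
The sequence $w_j$ has period $j$, and $w_j(r)\geq\lfloor c/j\rfloor\geq s-j$ by \eqref{cond}. A sum of $t$ consecutive weights lies between $\lfloor tc/j\rfloor$ and $\lceil tc/j\rceil$.

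Let $|X|=j$. List the set $\tilde X=X+n\ZZ$ as $\cdots<i_0<i_1<i_2<\cdots$, with $i_1=\min X$. Define $h_X:\ZZ\to\ZZ$ by $h_X(0)=0$ and
$$h_X(i)-h_X(i-1)=\begin{cases}w_j(r)&\text{if }i=i_r,\\-1&\text{if }i\notin\tilde X.\end{cases}$$
Then $h_X(i+n)=h_X(i)+c-(n-j)=h_X(i)-(s-j)$. So $\mu_X(i)=\min_{i'\leq i}h_X(i')$ is well defined, and $\mu_X(i+n)=\mu_X(i)-(s-j)$. The difference $\mu_X(i-1)-\mu_X(i)$ is $0$ or $1$, and we call $i$ a {\em record} of $X$ if it is $1$. A record $i$ satisfies
\begin{equation}\label{record}
i\notin\tilde X\quad\text{and}\quad h_X(i-1)=\mu_X(i-1).
\end{equation}
The set of records has period $n$, and any $n$ consecutive integers contain exactly $s-j$ records. Let $\hat X$ be the union of $X$ with its records in $[n]$. Then $|\hat X|=s$.

\begin{Lemma}\label{laminar}
Suppose that $d\leq|X|\leq|Y|<s$. If the intervals $[X,\hat X]$ and $[Y,\hat Y]$ meet, then $Y\in[X,\hat X]$.
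\end{Lemma}

\begin{proof}
Set $j=|X|$ and $k=|Y|$. The hypothesis gives $Y\subset\hat X$ and $X\subset\hat Y$, so we have to show that $X\subset Y$. Suppose not, and choose $a\in X\setminus Y$ as follows. If $j<k$, any choice will do. If $j=k$, consider $\delta(i)=|X\cap[i]|-|Y\cap[i]|$. This function vanishes at $0$ and at $n$, is not identically zero, and changes by at most one at each step. So we can choose $a$ with $\delta(a)=\delta(a-1)+1$ and $\delta(a-1)\in\{-1,0\}$.

Let $e$ be the first record of $X$ after $a$, and set $E=\{a,\ldots,e-1\}$. Then $|E|<n$ and $E$ contains no record of $X$. Every element of $\tilde Y\setminus\tilde X$ is a record of $X$, so $\tilde Y\cap E\subset\tilde X\cap E$. This inclusion is strict because of $a$. Let $t=|\tilde X\cap E|$ and $t'=|\tilde Y\cap E|\leq t-1$. Let $\Sigma_X$ and $\Sigma_Y$ be the sums of the upward steps on $E$ of $h_X$ and $h_Y$ respectively.

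By \eqref{record} we have $h_X(e-1)=\mu_X(e-1)\leq h_X(a-1)$, that is $\Sigma_X\leq|E|-t$. Therefore
$$h_Y(a-1)-h_Y(e-1)=|E|-t'-\Sigma_Y\geq\Sigma_X-\Sigma_Y+1.$$
Since $a\in\hat Y\setminus Y$ is a record of $Y$, we have $h_Y(a-1)=\mu_Y(a-1)$. So the left side is at most $\mu_Y(a-1)-\mu_Y(e-1)$. This is the number of records of $Y$ in $E$, which is at most $s-k$. We conclude that
\begin{equation}\label{less}
\Sigma_X-\Sigma_Y<s-k.
\end{equation}

{\bf Case $j<k$.} We have
$$\Sigma_X-\Sigma_Y\geq\Bigl\lfloor\frac{tc}j\Bigr\rfloor-\Bigl\lceil\frac{(t-1)c}j\Bigr\rceil\geq\Bigl\lfloor\frac cj\Bigr\rfloor-1\geq s-j-1\geq s-k,$$
which contradicts \eqref{less}.

{\bf Case $j=k$.} Let $r=|X\cap[a-1]|$ and $r'=|Y\cap[a-1]|$. By the choice of $a$ we have $r'\in\{r,r+1\}$. Now $\Sigma_X$ is the sum of the weights $w_j$ at $r+1,\ldots,r+t$, and $\Sigma_Y$ is the sum of the weights $w_j$ at $r'+1,\ldots,r'+t'$. As $t'\leq t-1$, the second range is a proper part of the first. Hence $\Sigma_X-\Sigma_Y\geq s-j=s-k$, which again contradicts \eqref{less}.
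\end{proof}

\begin{Theorem}\label{least}
If $I\neq0$ is generated by square free monomials of degrees $\geq d$, then $\sdepth_SI\geq\sigma(n,d)$. Equality holds for $I=I_{n,j}$, where $j$ is any index at which the minimum defining $\sigma(n,d)$ is reached.
\end{Theorem}

\begin{proof}
Take $s=\sigma(n,d)$. Go through the sets $X\in P_I$ with $|X|<s$ in an order of nondecreasing size, and select $[X,\hat X]$ whenever $X$ lies in no interval selected before. The selected intervals are contained in $P_I$, because $I$ is an ideal. They are pairwise disjoint by Lemma \ref{laminar}. They cover all the sets of $P_I$ of size $<s$, and their tops have size $s$. Each remaining set has size $\geq s$, and we take it as an interval with one element. This proves the inequality. The second assertion now follows from Lemma \ref{count}.
\end{proof}

\begin{Corollary}\label{root}
The least Stanley depth of a nonzero proper square free monomial ideal of $S$ is $\lceil2\sqrt{n+2}\,\rceil-3$. In particular, Stanley's Conjecture holds for every such ideal whose depth does not exceed this number.
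\end{Corollary}

\begin{proof}
For $d=1$ and $s\geq1$, condition \eqref{cond} says that $s+\lfloor s^2/4\rfloor\leq n$. This is equivalent to $\lfloor(s+2)^2/4\rfloor\leq n+1$, that is to $s+2<2\sqrt{n+2}$.
\end{proof}

\begin{Corollary}
If $n\leq d^2+3d+1$, then every nonzero square free monomial ideal $I$ generated in degrees $\geq d$ satisfies
$$\sdepth_SI\geq d+\Bigl\lfloor\frac{n-d}{d+1}\Bigr\rfloor=\sdepth_SI_{n,d}.$$
\end{Corollary}

\begin{proof}
We have $j+(n-j)/(j+1)=j-1+(n+1)/(j+1)$. Since $n+1\leq(d+1)(d+2)$, this is nondecreasing on the integers $j\geq d$. Apply Theorem \ref{least}.
\end{proof}

We end with the case of the factors considered in \cite{P}.

\begin{Corollary}\label{factor}
Let $J\subsetneq I$ be square free monomial ideals and $1\leq d\leq t$. Suppose that all the elements of $P_{I\setminus J}$ have size $\geq d$ and that all its maximal elements have size $\geq t$. Then $\sdepth_SI/J\geq\sigma(t,d)$, and no larger bound in terms of $t$ and $d$ is possible.
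\end{Corollary}

\begin{proof}
Let $F_1,\ldots,F_r$ be the maximal elements of $P_{I\setminus J}$. Let $U_i$ consist of the sets of $P_{I\setminus J}$ which lie in $F_i$ and in none of $F_1,\ldots,F_{i-1}$. The families $U_i$ form a partition of $P_{I\setminus J}$. Each $U_i$ is nonempty and is closed under passing to larger subsets of $F_i$. So it is the poset of an ideal of $K[x_v:v\in F_i]$ generated in degrees $\geq d$. By Theorem \ref{least} it has a partition into intervals whose tops have size at least $\sigma(|F_i|,d)\geq\sigma(t,d)$. The bound is attained for $n=t$, $J=0$ and a suitable $I=I_{t,j}$.
\end{proof}

\end{document}
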